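\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{The maximum sphericity of a graph of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sphericity of a graph is the least $d$ for which it is the intersection graph of a family of congruent balls in $\R^d$. The published bounds place the largest sphericity of an $n$-vertex graph between roughly $n/2$ and $n$. We prove that every graph on $n\geq2$ vertices has sphericity at most $\lfloor(3n-2)/4\rfloor$. This value is attained for every $n>200$, and for every smaller $n\not\equiv1\pmod 4$. The result is the Euclidean counterpart of Roberts' theorems on the maximum boxicity and cubicity. We also prove a stability theorem: a graph whose sphericity is within $t$ of the maximum becomes a balanced complete bipartite graph after the deletion of $O(t+1)$ vertices.
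\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{State of the art}

Every graph is an intersection graph of axis-parallel boxes, of axis-parallel unit cubes, and of unit balls, provided the dimension is large enough. In each case one may ask which dimension suffices for all graphs on $n$ vertices. Roberts~\cite{Roberts} answered this in 1969 for boxes and for cubes, where the values are $\lfloor n/2\rfloor$ and $\lfloor 2n/3\rfloor$. The subject of this paper is the case of balls.

A \emph{representation} of a graph $G=(V,E)$ in $\R^d$ is an injection $v\mapsto p_v$ such that, for distinct $u,v\in V$,
\[
uv\in E\iff\norm{p_u-p_v}\leq1.
\]
The \emph{sphericity} $\Sph(G)$ is the least $d\geq1$ in which $G$ has a representation~\cite{Mae84}. We write
\[
S(n)=\max\{\Sph(G): G\text{ has $n$ vertices}\}.
\]

Maehara~\cite{Mae84} proved in 1984 that a non-complete graph with clique number $\omega$ has sphericity at most $n-\omega$. The bound $S(n)\leq n-2$, for $n\geq3$, also follows from the theorem that every strict order on the pairs of $n$ points is induced by distances in $\R^{n-2}$~\cite{AM22}: list the edges before the non-edges. Much smaller dimensions suffice for special graphs. For instance, Frankl and Maehara~\cite{FM88a} obtained $O(\Delta^2\log n)$ when the maximum degree is $\Delta$. For arbitrary graphs, we know of no earlier bound of the form $(1-c)n$ with $c>0$, and $n-\omega$ is still the general bound quoted in recent work~\cite{BGH26}.

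As for lower bounds, Reiterman, R\"odl and \v{S}i\v{n}ajov\'a~\cite{RRS89a,RRS89b} showed that almost all graphs have sphericity at least $n/15-1$, and that $\Sph(K_{m,m})\geq m$. Maehara~\cite{Mae91} proved that the last inequality is strict for $m\geq3$, and Bilu and Linial~\cite{BL05} gave a spectral lower bound for regular graphs. A simplex and a cross-polytope in orthogonal subspaces represent $K_{m,m}$ in dimension less than $3m/2$~\cite{Mae84,Mae91}. If the balls may not overlap, then dimension greater than $1.286m-1$ is needed~\cite{FM88b}; see~\cite{DKL19} for a summary. To our knowledge, the best published bounds on $S(n)$ are thus
\[
\lfloor n/2\rfloor+1\leq S(n)\leq n-2\qquad(n\geq5).
\]

\subsection{Our contributions}

Our main result is that a quarter of the dimensions can be saved for every graph, and that in general no more can.

\begin{theorem}\label{thm:main}
Every graph $G$ on $n\geq2$ vertices satisfies
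\[
\Sph(G)\leq\left\lfloor\frac{3n-2}{4}\right\rfloor.
\]
Moreover, $S(n)=\lfloor(3n-2)/4\rfloor$ whenever $n>200$ or $n\not\equiv1\pmod4$.
\end{theorem}

Since $S(5)=3$ is known, the only orders we leave undecided are $n=9,13,\dots,197$. For these, $S(n)$ is either the stated value or one less.

Equality is attained by complete bipartite graphs with sides as equal as possible. Our second result shows that every graph of nearly maximum sphericity is close to one of them.

\begin{theorem}\label{thm:stability}
Let $G$ be a graph on $n$ vertices, and let $m\geq0$ be the largest integer such that $K_{m,m}$ is an induced subgraph of $G$. Then
\[
\Sph(G)\leq\frac{3n}{4}-\frac{n-2m}{60}+6.
\]
\end{theorem}

Our starting point is the argument by which Maldonado, Mart\'inez-Sandoval, Raggi and Rold\'an-Pensado~\cite{MMRR26} find distance orders on $K_n\sqcup K_n$ that cannot be realized in $\R^{n-2}$. They play two facts against each other: the two-cluster inequality of Maehara and Deza--Maehara~\cite{Mae91,DM94}, and the constraint that a Radon partition imposes on distances. They derive both from one variance identity, and observe that both are tight for two simplices in orthogonal subspaces. Their realizations come from perturbing configurations with tied distances.

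We use this idea in both directions. For the upper bounds we place two clusters in orthogonal subspaces, so that all the distances between them are tied, and then break the ties. Radon partitions are the only obstacle, and we choose the clusters so that few vertices meet this obstacle. To prove sharpness, we apply the variance identity with optimal weights in place of uniform ones.

\subsection{Organization of the paper}

Section~\ref{sec:basic} introduces spherical models and the gluing lemma behind all our constructions. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and its sharpness in Section~\ref{sec:lower}. Section~\ref{sec:stability} contains the proof of Theorem~\ref{thm:stability}, and Section~\ref{sec:final} lists the questions that remain.

\section{Basic properties of spherical models}\label{sec:basic}

For distinct vertices $u,v$, put $s(u,v)=1$ if they are adjacent and $s(u,v)=-1$ otherwise. A \emph{$\tau$-model} of $G$ in $\R^D$ is a family of unit vectors $p_v\in\R^D$ with
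\[
\sgn\bigl(\ip{p_u}{p_v}-\tau\bigr)=s(u,v)\qquad\text{for all }u\neq v.
\]
We call $G$ \emph{$D$-round} if it has $\tau$-models in $\R^D$ for arbitrarily small $\tau>0$. Both terms are applied to vertex sets through the subgraphs they induce.

\begin{observation}\label{obs:easy}
All the inequalities in the definition are strict, which has the following consequences.
\begin{itemize}
\item \emph{Models give representations.} If the vertices are placed in $\R^D$ so that all edges are shorter, and all non-edges longer, than some $r>0$, then a small perturbation and a scaling give a representation. In particular, a $D$-round graph has sphericity at most $D$.
\item \emph{Models may be taken generic.} After a small perturbation, any $D$ or fewer of the vectors of a model in $\R^D$ are linearly independent.
\item \emph{Roundness is inherited.} A graph with a $0$-model in $\R^D$ is $D$-round. A $D$-round graph is $(D+1)$-round, and its induced subgraphs are $D$-round.
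\end{itemize}
\end{observation}

We need two supplies of models. The first comes from the eigenvalue shift used for equiangular lines~\cite{vLS66}, and the second from the cross-polytope.

\begin{lemma}\label{lem:simplex}
Every graph on $k\geq1$ vertices has an affinely independent $0$-model in $\R^k$. If $k\geq3$, it has one in $\R^{k-1}$.
\end{lemma}

\begin{proof}
Let $X$ be the matrix with zero diagonal and off-diagonal entries $s(u,v)$. For small $\varepsilon>0$, the matrix $I+\varepsilon X$ is the Gram matrix of a linearly independent $0$-model.

Let $k\geq3$. Since $X\neq0$ has trace zero, its least eigenvalue $-\theta$ is negative. Then $I+X/\theta$ is positive semidefinite and singular, so it is the Gram matrix of a $0$-model in $\R^{k-1}$. As $k-1\geq2$, no nonempty open subset of the unit sphere lies in an affine hyperplane. Hence each vector in turn can be moved slightly off the affine hull of the previous ones.
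\end{proof}

\begin{lemma}\label{lem:cross}
Let $H$ be a graph on $2r$ vertices with a vertex $w$ such that $H-w$ has no edges and some vertex $u\neq w$ is not adjacent to $w$. Then $H$ is $r$-round.
\end{lemma}

\begin{proof}
Let $0<\tau<1/4$, and put $p_w=e_1$ and $p_u=-e_1$. Assign distinct vectors $c_a\in\{\pm e_2,\dots,\pm e_r\}$ to the other vertices $a$. Put $p_a=\sqrt{1-4\tau^2}\,c_a+2\tau e_1$ if $a$ is adjacent to $w$, and $p_a=c_a$ otherwise. Every edge has inner product $2\tau$, and every non-edge has inner product at most $4\tau^2<\tau$.
\end{proof}

We now describe how to join two models. Let $q=(q_b)_{b\in T}$ be points of $\R^E$ indexed by a vertex set $T$. A vertex $w\notin T$ is \emph{exceptional} for $q$ if there is no affine function $f$ on $\R^E$ with $\sgn f(q_b)=s(w,b)$ for all $b\in T$. By the separation theorem, this happens exactly when the neighbours and the non-neighbours of $w$ in $T$ have intersecting convex hulls, that is, when they form a Radon partition of $q$. An affinely independent $q$ has no exceptional vertices.

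\begin{lemma}[Gluing]\label{lem:glue}
Let $V(G)=U\sqcup T$. Suppose that $U$ is $D$-round, and that $T$ has a $0$-model $q$ in $\R^E$ for which at most $D$ vertices of $U$ are exceptional. Then
\begin{enumerate}
\item[(i)] $\Sph(G)\leq D+E$;
\item[(ii)] $G$ is $(D+E+1)$-round.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic $\tau$-model $p$ of $U$ in $\R^D$, with $\tau>0$ small in terms of $q$. We first find $y_w\in\R^E$, $c_w\in\R$ and $z_b\in\R^D$ such that
\begin{equation}\label{eq:first-order}
L_{wb}:=\ip{y_w}{q_b}+c_w+\ip{z_b}{p_w}\quad\text{has sign }s(w,b)\qquad(w\in U,\ b\in T).
\end{equation}
If $w$ is not exceptional, let $\ip{y_w}{\cdot}+c_w$ be an affine function with the required signs. If $w$ is exceptional, let $y_w=0$ and $c_w=0$. The vectors $p_w$ of the exceptional vertices are linearly independent, so for each $b$ there is a $z_b$ with $\ip{z_b}{p_w}=s(w,b)$ for all of them. Multiplying every $z_b$ by a sufficiently small positive number gives~\eqref{eq:first-order}.

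For (i), let $\rho=\sqrt{1-2\tau}$ and consider the points of $\R^D\times\R^E$ given by
\[
P_w=\bigl((1-\varepsilon c_w)p_w,\ \varepsilon y_w/\rho\bigr),\qquad Q_b=(\varepsilon z_b,\ \rho q_b).
\]
At $\varepsilon=0$, every squared distance within $U$ is strictly on the correct side of $2-2\tau$. The same holds within $T$, because $\tau$ is small. Finally,
\[
\norm{P_w-Q_b}^2=2-2\tau-2\varepsilon L_{wb}+O(\varepsilon^2).
\]
For small $\varepsilon>0$ all pairs are therefore correct, and Observation~\ref{obs:easy} applies.

For (ii), fix $h\in(0,1)$, depending only on $q$, such that $h^2+(1-h^2)\ip{q_b}{q_{b'}}$ has sign $s(b,b')$ for all $b\neq b'$. For small $\tau$, the equation
\[
\gamma h=\gamma^2+(1-\gamma^2)\tau
\]
has a positive root $\gamma$ that tends to $0$ with $\tau$. Put $\tau'=\gamma h$, and define unit vectors in $\R^D\times\R^E\times\R$ by
\[
P_w=\bigl(\sqrt{1-\gamma^2}\,p_w,\ 0,\ \gamma\bigr),\qquad Q_b=\bigl(0,\ \sqrt{1-h^2}\,q_b,\ h\bigr).
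\]
We have $\ip{P_w}{P_{w'}}-\tau'=(1-\gamma^2)(\ip{p_w}{p_{w'}}-\tau)$, so the pairs within $U$ are strictly on the correct side of $\tau'$. So are the pairs within $T$, since $\tau'$ is small. All the remaining inner products equal $\tau'$. Now move the points along the unit sphere with the tangent velocities
\[
\dot P_w=\Bigl(-\frac{c_w\gamma\,p_w}{h\sqrt{1-\gamma^2}},\ \frac{y_w}{\sqrt{1-h^2}},\ \frac{c_w}{h}\Bigr),\qquad
\dot Q_b=\Bigl(\frac{z_b}{\sqrt{1-\gamma^2}},\ 0,\ 0\Bigr).
\]
The derivative of $\ip{P_w}{Q_b}$ is $L_{wb}$, so after a short time we have a $\tau'$-model of $G$. Since $\tau'$ can be made arbitrarily small, (ii) follows.
\end{proof}

Part (ii) can be iterated. Part (i) is cheaper by one dimension, but can only be used in the last step of a construction.

\section{The upper bound on $S(n)$}\label{sec:upper}

Call a set of three vertices an \emph{odd triple} if it spans one or three edges. An odd triple $T$ admits signs $\epsilon_b\in\{-1,1\}$ with
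\begin{equation}\label{eq:odd}
s(b,b')=\epsilon_b\epsilon_{b'}\qquad\text{for distinct }b,b'\in T,
\end{equation}
so it is $1$-round. A graph without odd triples is complete bipartite, possibly with an empty side: the neighbours of any fixed vertex form one side, and the remaining vertices form the other.

A \emph{good quadruple} consists of an edge $uv$ and two further vertices $x,y$, each of which is adjacent to both or to neither of $u,v$. Such a set can be drawn on a circle in two ways, with different Radon partitions. This lets us add its four vertices at the cost of three dimensions.

\begin{lemma}\label{lem:quadruple}
Let $T$ be a good quadruple, and let $U$ be a $D$-round set disjoint from $T$, with $D\geq\lfloor|U|/2\rfloor$. Then $U\cup T$ is $(D+3)$-round.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simplex}, the set $\{u,x,y\}$ has a $0$-model formed by three distinct points of the unit circle. Placing $q_v$ on the circle close to $q_u$, on either side of it, gives a $0$-model of $T$ in $\R^2$.

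The only Radon partition of four distinct points of a circle is the partition into the two diagonals. This is $\{u,x\},\{v,y\}$ for one position of $q_v$, and $\{u,y\},\{v,x\}$ for the other. Hence no vertex is exceptional for both models, and one of them has at most $\lfloor|U|/2\rfloor$ exceptional vertices in $U$. Apply Lemma~\ref{lem:glue}(ii) with $E=2$.
\end{proof}

It remains to deal with what is left once the good quadruples run out.

\begin{lemma}\label{lem:core}
Let $H$ be a graph on $4j+3$ vertices, where $j\geq1$. Suppose that $j=1$ or that $H$ has no good quadruple. Then there are a partition $V(H)=C\sqcup F$ and an integer $D\geq\lfloor|C|/2\rfloor$ such that
\[
C\text{ is $D$-round},\qquad |C|-D=j+1,\qquad |F|\geq3.
\]
\end{lemma}

\begin{proof}
If $H$ has no odd triple, then it is bipartite and has an independent set $C$ of size $2j+2$. By Lemma~\ref{lem:cross} we may take $D=j+1$, and $|F|=2j+1\geq3$. If $H$ has an odd triple and $j=1$, let $C$ be this triple and let $D=1$.

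In the remaining case $H$ has an odd triple but no good quadruple. Then $H$ has no triangle, since any fourth vertex would be adjacent to both or to neither of some two vertices of the triangle, giving a good quadruple. So the odd triple consists of an edge $uv$ and a vertex $w$ adjacent to neither end. Every other vertex is adjacent to exactly one of $u,v$, again because there is no good quadruple. Thus the neighbourhoods $N(u)$ and $N(v)$ are independent sets that partition $V(H)\setminus\{w\}$. By symmetry we may assume $|N(v)|\geq2j+1$. Let $C$ consist of $w$ and $2j+1$ vertices of $N(v)$, one of which is $u$. Lemma~\ref{lem:cross} again allows $D=j+1$, and $|F|=2j+1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The case $n=2$ is trivial. For $3\leq n\leq6$ the bound equals $n-2$, and follows from~\cite{AM22} as noted in the introduction. For $n\geq7$, write $n=4\ell+3+r$ with $\ell\geq1$ and $0\leq r\leq3$. Then
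\[
\left\lfloor\frac{3n-2}{4}\right\rfloor=n-\ell-2.
\]

Set aside any $r$ vertices. From the rest, remove good quadruples one at a time, until seven vertices remain or no good quadruple is left. Say that $4j+3$ vertices remain, so that $\ell-j$ quadruples were removed, and let $C$, $F$ and $D$ be given by Lemma~\ref{lem:core}.

Starting from $U=C$, put the quadruples back using Lemma~\ref{lem:quadruple}. Each step increases the dimension by $3$ and $\lfloor|U|/2\rfloor$ by $2$, so the hypothesis of that lemma persists. At the end $U$ is $D'$-round, where
\[
D'=|U|-(j+1)-(\ell-j)=|U|-\ell-1.
\]
The set $T=V(G)\setminus U$ contains $F$, so by Lemma~\ref{lem:simplex} it has an affinely independent $0$-model in $\R^{|T|-1}$. Lemma~\ref{lem:glue}(i) now gives $\Sph(G)\leq D'+|T|-1=n-\ell-2$.
\end{proof}

\section{The value of $S(n)$}\label{sec:lower}

We show that the bound is attained by complete bipartite graphs. The argument has two steps. First we prove that one side $B$ uses up $|B|-1$ dimensions, while the other side gives rise to a spherical code in the remaining ones. Then we bound the size of this code. For a symmetric matrix $Z$ we write $Z(x)=x^{\mathsf T}Zx$. The all-ones vector and matrix are denoted by $\mathbf 1$ and $J$.

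\subsection{From two clusters to a spherical code}

\begin{proposition}\label{prop:reduction}
Suppose that a complete bipartite graph with $n$ vertices and nonempty sides has a representation in $\R^d$, where $d<n-2$. Then its sides can be named $A$ and $B$ so that $\R^{d+1-|B|}$ contains $|A|$ unit vectors with pairwise inner products less than $1/(|B|+1)$.
\end{proposition}

\begin{proof}
Scale the representation so that all edges are shorter than $\sqrt2$ and all non-edges are longer. Let $\sigma_i=1$ on $A$ and $\sigma_i=-1$ on $B$, and put
\[
Z_{ij}=\sigma_i\sigma_j\bigl(1-\tfrac12\norm{p_i-p_j}^2\bigr).
\]
This matrix has unit diagonal and negative off-diagonal entries, and it does not depend on the naming of the sides. Expanding the squares gives
\begin{equation}\label{eq:variance}
Z(x)=\Bigl\lVert\sum_i\sigma_ix_ip_i\Bigr\rVert^2\qquad\text{whenever }\sigma\cdot x=0.
\end{equation}
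When $x$ restricts to a probability vector on each side, this is the variance identity of~\cite{DM94,MMRR26}.

By the Perron--Frobenius theorem, the least eigenvalue $\zeta$ of $Z$ is simple and has a positive eigenvector $v$. By~\eqref{eq:variance}, the form $Z$ vanishes on a subspace of dimension at least $n-1-d\geq2$. Therefore $\zeta<0$, and~\eqref{eq:variance} shows that $\sigma\cdot v\neq0$. Name the sides so that $c:=1/(\sigma\cdot v)$ is positive.

We now optimize the weights. If $y\geq0$ and $\sigma\cdot y=-1$, then~\eqref{eq:variance} gives $Z(y+cv)\geq0$, and hence $Z(y)\geq2c|\zeta|\,(v\cdot y)>0$. It follows that $Z$ attains a minimum $\mu>0$ on this set of vectors. From now on, $y$ is a minimizer. The uniform weights on $B$ show that $\mu\leq1/|B|$. The first-order conditions for a minimum read
\[
r:=Zy+\mu\sigma\geq0,\qquad r_iy_i=0\quad\text{for all }i,
\]
where the multiplier is identified as $\mu$ by taking the inner product with $y$. If $y_i=0$, then $(Zy)_i<0$, which forces $i\in A$. So $r$ vanishes on $B$.

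For any $x$, the vector $x+(\sigma\cdot x)y$ is orthogonal to $\sigma$, and a direct expansion gives
\[
Z(x)+\frac{(r\cdot x)^2}{\mu}=Z\bigl(x+(\sigma\cdot x)y\bigr)+\frac{(r\cdot x-\mu\,\sigma\cdot x)^2}{\mu}.
\]
By~\eqref{eq:variance}, the right side is a sum of $d+1$ squares of linear forms. Thus $Z+rr^{\mathsf T}/\mu$ is the Gram matrix of vectors $q_i\in\R^{d+1}$. Since $\zeta<0$, there is an index $k$ with $r_k>0$. The vectors $q_i$ with $r_i=0$ have negative inner products with each other and with $q_k$. They are therefore linearly independent, being pairwise obtuse vectors in an open half-space. In particular, the submatrix $Z_B$ indexed by $B$ is positive definite. Its off-diagonal entries are negative, so $H=Z_B^{-1}$ has nonnegative entries.

Project the vectors $q_a$, $a\in A$, onto the orthogonal complement of $\{q_b:b\in B\}$, which has dimension $d+1-|B|$. Writing $c_a=(-Z_{ab})_{b\in B}\in(0,1]^B$, the projections $u_a$ satisfy
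\[
\ip{u_a}{u_{a'}}=Z'_{aa'}+\frac{r_ar_{a'}}{\mu},\qquad\text{where }Z'_{aa'}=Z_{aa'}-c_a^{\mathsf T}Hc_{a'}.
\]
Note that $Z'_{aa'}<0$ for $a\neq a'$, and $Z'_{aa}\leq1$. If $r_a=0$, then $u_a\neq0$ by the linear independence above. If $r_a>0$, then $y_a=0$. The vanishing of $r$ on $B$ gives $Z_By_B\geq\mu\mathbf 1$, hence $y_B\geq\mu H\mathbf 1$, and so
\[
0<r_a\leq\mu-c_a\cdot y_B\leq\mu\bigl(1-c_a^{\mathsf T}H\mathbf 1\bigr)\leq\mu\bigl(1-c_a^{\mathsf T}Hc_a\bigr)=\mu Z'_{aa}.
\]
In both cases $u_a\neq0$ and $r_a^2\leq\mu^2Z'_{aa}$, whence $\norm{u_a}^2\geq r_a^2(1+\mu)/\mu^2$. For $a\neq a'$ we conclude that
\[
\ip{u_a}{u_{a'}}<\frac{r_ar_{a'}}{\mu}\leq\frac{\mu}{1+\mu}\norm{u_a}\norm{u_{a'}}\leq\frac{\norm{u_a}\norm{u_{a'}}}{|B|+1}.\qedhere
\]
\end{proof}

\subsection{Codes with small inner products}

Rankin~\cite{Rankin} showed that $\R^d$ contains at most $2d$ unit vectors with nonpositive pairwise inner products. We need the same conclusion when the inner products may be slightly positive. Our tool is a weighted form of the classical maximum-cut argument; see Lov\'asz~\cite{Lovasz}.

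\begin{lemma}\label{lem:split}
Let $Y$ be a symmetric matrix with positive diagonal and nonpositive off-diagonal entries. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $Y=I-W$, where $W$ has zero diagonal and all its eigenvalues are less than $2$;
\item[(ii)] $Y+J/\kappa$ is positive semidefinite for some $\kappa>\sum_i1/Y_{ii}$.
\end{enumerate}
Then the index set splits into two parts, on each of which $Y$ is positive definite.
\end{lemma}

\begin{proof}
In case (i), the nonnegative matrix $W=(w_{ij})$ has spectral radius less than $2$. Hence $v=\sum_{k\geq0}(W/2)^k\mathbf 1$ is positive and satisfies $Wv<2v$. Choose a partition maximizing the sum of $w_{ij}v_iv_j$ over the pairs that it separates. Moving a single index $i$ does not increase this sum, so the part $P$ containing $i$ satisfies
\[
\sum_{j\in P}w_{ij}v_j\leq\tfrac12(Wv)_i<v_i.
\]
The restriction of $W$ to each part therefore has spectral radius less than $1$.

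In case (ii), divide row and column $i$ by $\sqrt{Y_{ii}}$, for every $i$. We obtain a matrix $I-W$ such that $I-W+tt^{\mathsf T}$ is positive semidefinite for a vector $t$ with $\norm t<1$. So (i) applies.
\end{proof}

\begin{lemma}\label{lem:code}
If $N$ unit vectors in $\R^d$ have pairwise inner products less than $1/(N+1)$, then $N\leq2d$.
\end{lemma}

\begin{proof}
Choose $\kappa>N$ such that all the inner products are less than $1/(\kappa+1)$. Scale the vectors to squared length $1+1/\kappa$, and let $\Gamma$ be their Gram matrix. Then $Y=\Gamma-J/\kappa$ has unit diagonal and negative off-diagonal entries. By Lemma~\ref{lem:split}(ii), the vectors split into two linearly independent sets.
\end{proof}

The orders $n\equiv1\pmod4$ require slightly more. We obtain it by finding two nearly antipodal pairs and merging each of them into a single vector before splitting. The use of the inequality $\tr W^3\geq0$ for codes of this size comes from Balla~\cite{Balla}.

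\begin{lemma}\label{lem:code-odd}
For $d\geq50$, there are no $2d+1$ unit vectors in $\R^d$ with pairwise inner products less than $1/(2d+1)$.
\end{lemma}

\begin{proof}
Suppose there are. Let $N=2d+1$ and $\beta=1/(2d)\leq0.01$, and scale the vectors $u_i$ to squared length $1+\beta$. Their Gram matrix is
\[
\Gamma=I-W+\beta J,
\]
where $w_{ii}=0$ and $w_{ij}=\beta-\ip{u_i}{u_j}>0$ for $i\neq j$.

\emph{Step 1: two nearly antipodal pairs.} The largest eigenvalue $\lambda$ of $W$ is at most $1+\beta N\leq2.01$. It is at least $2$, since otherwise Lemma~\ref{lem:split}(i) would split the vectors into two linearly independent sets. All other eigenvalues are at most $1$, and $W$ is the identity on $\ker\Gamma\cap\mathbf 1^\perp$, a space of dimension at least $d$. So the spectrum of $W$ consists of $\lambda$, of $d$ ones, and of $d$ numbers $-(1+\delta_i)$ with $\delta_i\geq-2$. From $\tr W=0$ and $\tr W^3\geq0$ we get
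\[
\sum_i\delta_i=\lambda,\qquad\sum_i\delta_i^2(3+\delta_i)\leq\lambda^3-3\lambda<2.1.
\]
In particular $\delta_i<1$, and hence $(2+\delta_i)^2\leq\frac94(3+\delta_i)$. Therefore
\[
\tr W^2\geq\lambda^2+2d+2\lambda\geq N+7,\qquad
\tr(W^2-I)^2=(\lambda^2-1)^2+\sum_i\delta_i^2(2+\delta_i)^2<14.
\]
Put $t_i=\sum_jw_{ij}^2$. In $\tr W^4=\sum w_{ij}w_{jk}w_{kl}w_{li}$, keep only the terms with $k=i$ or $l=j$. Using $t_i^2\geq2t_i-1$, this gives
\[
\sum_{i,j}w_{ij}^4\geq2\sum_it_i^2-\tr W^4\geq2\tr W^2-N-\tr(W^2-I)^2\geq\tr W^2-7,
\]
that is,
\begin{equation}\label{eq:heavy}
\sum_{i,j}w_{ij}^2(1-w_{ij}^2)\leq7.
\end{equation}

Call a pair $\{i,j\}$ \emph{heavy} if $w_{ij}\geq0.95$. Since $\norm{u_i+u_j}^2=2+4\beta-2w_{ij}$, every weight is at most $1.02$, and a heavy pair has $\norm{u_i+u_j}^2\leq0.14$. Distinct heavy pairs are disjoint, because $\norm{u_j-u_k}^2>2$ for $j\neq k$. If there were at most one heavy pair, the left side of~\eqref{eq:heavy} would be at least $0.0975\,(N+7-2.1)-0.1>7$. We may thus assume that $\{1,2\}$ and $\{3,4\}$ are heavy. Let $U$ be the set of the other $2d-3$ indices.

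\emph{Step 2: merging the pairs.} Write the form $I-W$ in the vectors $e_1+e_2$, $e_3+e_4$ and $e_j$ for $j\in U$, and add $4w_{12}$ and $4w_{34}$ to the first two diagonal entries. The result is
\[
X=\begin{pmatrix}M&-K^{\mathsf T}\\-K&I-W_U\end{pmatrix},\qquad
M=\begin{pmatrix}2+2w_{12}&-c\\-c&2+2w_{34}\end{pmatrix},
\]
where $K$ has positive entries and $0<c=4\beta-\ip{u_1+u_2}{u_3+u_4}\leq0.18$. Let $X'$ be the matrix of the form $I-W$ in the vectors $e_1-e_2$, $e_3-e_4$ and $e_j$ for $j\in U$. It has the same diagonal as $X$, and its other entries are no larger in absolute value. Hence $X'(x)\geq X(|x|)$, with $|x|$ taken coordinatewise. So whenever a principal submatrix of $X$ is positive definite, the corresponding vectors among $u_1-u_2$, $u_3-u_4$ and the $u_j$ are linearly independent. It is enough to find such a submatrix of order $d+1$.

The first column $b$ of $K$ has entries $b_j=2\beta-\ip{u_1+u_2}{u_j}$. Since $\beta|U|<1$ and $b\geq0$, we have $\sum_jb_j\leq\norm b/\sqrt\beta$ and $\lVert\sum_jb_ju_j\rVert^2\leq2\norm b^2$. Thus
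\[
\norm b^2=2\beta\sum_jb_j-\Bigl\langle u_1+u_2,\sum_jb_ju_j\Bigr\rangle\leq\bigl(2\sqrt\beta+\sqrt{0.28}\bigr)\norm b,
\]
and $\norm b\leq0.73$. The same holds for the second column. The eigenvalues of $M$ exceed $3.7$, and $M^{-1}$ has nonnegative entries. Consequently the Schur complement $Y=I-W_U-KM^{-1}K^{\mathsf T}$ has negative off-diagonal entries and diagonal entries $1-a_j$, where $a_j\geq0$ and $\sum_ja_j\leq2\cdot0.73^2/3.7<0.3$. It follows that
\[
\sum_{j\in U}\frac1{Y_{jj}}\leq2d-3+\frac{0.3}{0.7}<2d-2.2=:\kappa.
\]

Finally, let $\xi\in\R^2$ and $x\in\R^U$. As $\Gamma$ is positive semidefinite,
\[
X\bigl((\xi,x)\bigr)\geq3.8\norm\xi^2-\beta\,(2\xi_1+2\xi_2+\mathbf 1\cdot x)^2\geq-\frac{(\mathbf 1\cdot x)^2}{\kappa}.
\]
The last step is the Cauchy--Schwarz inequality together with $8/3.8+\kappa<1/\beta$. Minimizing over $\xi$ shows that $Y+J/\kappa$ is positive semidefinite. By Lemma~\ref{lem:split}(ii), $Y$ is positive definite on some $d-1$ indices of $U$. With the two merged indices they give a positive definite principal submatrix of $X$ of order $d+1$, a contradiction.
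\end{proof}

\begin{proof}[Proof of the equality in Theorem~\ref{thm:main}]
The case $n=2$ is trivial. Let $n=2k\geq4$ and $d=\Sph(K_{k,k})$. If $d\geq n-2$ there is nothing to prove. Otherwise Proposition~\ref{prop:reduction} and Lemma~\ref{lem:code} give $k\leq2(d+1-k)$, so
\[
d\geq k-1+\lceil k/2\rceil=\lfloor(3n-2)/4\rfloor.
\]
If $n\equiv3\pmod4$, the claimed value is the same as for $n-1$, and $S(n)\geq S(n-1)$.

Let $n=4j+1$ with $j\geq50$, so that the claimed value is $3j$. Suppose that $K_{2j,2j+1}$ has a representation in $\R^{3j-1}$, and apply Proposition~\ref{prop:reduction}. If $|B|=2j$, we obtain $2j+1$ unit vectors in $\R^j$ that contradict Lemma~\ref{lem:code-odd}. If $|B|=2j+1$, we obtain $2j$ unit vectors in $\R^{j-1}$ that contradict Lemma~\ref{lem:code}.
\end{proof}

\section{Graphs of nearly maximum sphericity}\label{sec:stability}

A graph that is far from complete bipartite contains many disjoint odd triples. We show that five of them can be added at the cost of eleven dimensions. This improves the rate of Section~\ref{sec:upper} from $3/4$ to $11/15$.

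\begin{lemma}\label{lem:five}
Let $T$ be the union of five disjoint odd triples $T_1,\dots,T_5$, and let $U$ be a $D$-round set disjoint from $T$, with $D\geq\frac{21}{32}|U|$. Then $U\cup T$ is $(D+11)$-round.
\end{lemma}

\begin{proof}
Fix signs as in~\eqref{eq:odd} on each triple. Every choice of a vertex $t\in T_i$ gives a $0$-model of $T_i$ in the plane,
\[
\omega_b=\epsilon_b(\cos\varphi_b,\sin\varphi_b),
\]
where $\varphi_t=0$ and the other two angles are $\pm\pi/6$. Its linear dependencies are the multiples of the vector $k^t$ with entry $-\sqrt3\,\epsilon_t$ at $t$ and $\epsilon_b$ at the other two vertices. The entries of $k^t$ have nonzero sum.

Say that a vertex $w\notin T_i$ \emph{blocks} $t$ if $(s(w,b))_{b\in T_i}=\pm\sgn k^t$. A vertex blocks at most one element of $T_i$. If $w$ does not block $t$, then some vector orthogonal to $k^t$ has the signs $s(w,b)$, so some linear function takes these signs at the points $\omega_b$. Call $t\in T_i$ \emph{admissible} if it is blocked by at most half of the vertices of $T_1\cup\dots\cup T_{i-1}$. Each triple has at least two admissible vertices.

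Choose admissible vertices $t_i\in T_i$ independently and uniformly. Let $q^0$ be the configuration in $\R^{10}$ that places the resulting models in five mutually orthogonal planes.

We claim that $T$ has $0$-models arbitrarily close to $q^0$. We add the triples in order. Suppose that the first $i-1$ of them have a generic $0$-model $p$ in $\R^{2i-2}$ close to their part of $q^0$. At most $\frac32(i-1)\leq2i-2$ of their vertices block $t_i$. The argument for~\eqref{eq:first-order}, with linear functions in place of affine ones, gives $y_w\in\R^2$ and $z_b\in\R^{2i-2}$ such that $\ip{y_w}{\omega_b}+\ip{z_b}{p_w}$ has sign $s(w,b)$ for every earlier vertex $w$ and every $b\in T_i$. For small $\varepsilon>0$, normalizing the vectors $(p_w,\varepsilon y_w)$ and $(\varepsilon z_b,\omega_b)$ gives a $0$-model of the first $i$ triples. This proves the claim.

Now fix $w\in U$. If $w$ blocks some $t\in T_i$, consider the one of $\pm k^t$ whose signs are $s(w,b)$, and call $i$ \emph{positive} or \emph{negative} according to the sum of its entries. Say there are $a$ positive and $a'$ negative indices. These numbers do not depend on the random choices, and $a+a'\leq5$.

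If $w$ is exceptional for $q^0$, its Radon partition gives a nonzero linear dependency $x$ of $q^0$ with $\sum_bx_b=0$ and $x_b\,s(w,b)\geq0$ for all $b$. The restriction of $x$ to $T_i$ is a multiple of $k^{t_i}$, and it vanishes unless $w$ blocks $t_i$. Since the entries of $x$ sum to zero, $w$ must block $t_i$ for some positive index and for some negative index. This has probability at most
\[
(1-2^{-a})(1-2^{-a'})\leq\frac34\cdot\frac78=\frac{21}{32}.
\]
Hence, for some choice of the $t_i$, at most $D$ vertices of $U$ are exceptional for $q^0$. A vertex that is not exceptional for $q^0$ is not exceptional for any sufficiently close configuration. By the claim, Lemma~\ref{lem:glue}(ii) applies with $E=10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take a maximal family of disjoint odd triples. The set $U$ of the remaining vertices induces a complete bipartite graph, with sides of sizes $a\geq b\geq0$, and $b\leq m$. The larger side is $\lceil a/2\rceil$-round by Lemma~\ref{lem:cross}. By Lemmas~\ref{lem:simplex} and~\ref{lem:glue}(ii), $U$ is then $(\lceil a/2\rceil+b+1)$-round. Since $a\geq b$,
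\[
\frac a2+b\leq\frac{11}{15}(a+b)+\frac b{30},
\]
so $U$ is $D$-round for
\begin{equation}\label{eq:invariant}
D=\left\lceil\frac{11}{15}|U|+\frac m{30}\right\rceil+1.
\end{equation}
As $\frac{11}{15}>\frac{21}{32}$, Lemma~\ref{lem:five} lets us add the triples to $U$ five at a time, and each step preserves~\eqref{eq:invariant}. At the end $r\leq12$ vertices are left. By Lemmas~\ref{lem:simplex} and~\ref{lem:glue}(i) they cost at most $r$ further dimensions. Therefore
\[
\Sph(G)\leq\frac{11}{15}(n-r)+\frac m{30}+2+r\leq\frac{11n}{15}+\frac m{30}+6=\frac{3n}4-\frac{n-2m}{60}+6.\qedhere
\]
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

The restriction on $n$ in Theorem~\ref{thm:main} comes only from the hypothesis $d\geq50$ in Lemma~\ref{lem:code-odd}, which we have not optimized. A positive answer to the next question would remove it.

\begin{problem}
Does Lemma~\ref{lem:code-odd} hold for $2\leq d\leq49$?
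\end{problem}

For $n>200$, our two theorems show that a graph of sphericity $S(n)$ has an induced $K_{m,m}$ covering all but at most $435$ of its vertices. We do not expect this constant to be sharp.

\begin{problem}
Describe all the graphs on $n$ vertices with sphericity $S(n)$.
\end{problem}

Finally, graphs whose largest induced $K_{m,m}$ has $m=o(n)$ have sphericity at most $(11/15+o(1))n$ by Theorem~\ref{thm:stability}. Random graphs are of this kind, so the coefficient cannot be lowered below $1/15$~\cite{RRS89a,RRS89b}.

\begin{problem}
What is the best coefficient for such graphs, and is it attained by random graphs?
\end{problem}

\end{document}
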